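\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\newcommand{\scr}{\mathscr}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\M}{\mathscr{M}}\newcommand{\G}{\mathscr{G}}\newcommand{\LL}{\mathscr{L}}
\newcommand{\N}{\mathcal{N}}\newcommand{\tO}{\widetilde{\mathscr{O}}}
\newcommand{\Ap}{\mathscr{A}_{\mathrm{per}}}\newcommand{\Am}{\mathscr{A}^{\leqslant0}}
\newcommand{\Per}{\mathrm{Per}}\newcommand{\RH}{\mathrm{RH}}\newcommand{\gr}{\mathrm{gr}}
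\newcommand{\Exp}{\mathrm{Exp}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Diffc}{\mathsf{Diffc}}\newcommand{\St}{\mathsf{St}}
\newcommand{\iHom}{\mathcal{H}om}\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Stokes structure of families of difference modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the Riemann--Hilbert correspondence for linear difference equations at infinity to holomorphic families, mild or wild, over an arbitrary germ of complex space. The only hypothesis is that the slopes are constant, and we prove that it is necessary. Over an integral base, the families with a formal decomposition are classified by Stokes filtered sheaves alone, even when exponential factors collide.
\end{abstract}
\maketitle

\section{Introduction}

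\subsection{Families of difference modules}
Let $R$ be the local ring of a germ $(X,0)$ of complex space, possibly singular or non-reduced. Put $K=R\{t\}[t^{-1}]$, $s=t^{-1}$ and $\phi(f)(s)=f(s+1)$. A \emph{difference module} over $K$ is a finitely generated projective $K$-module $\M$ with a bijective $\phi$-semilinear map $\psi$. The free module with $\psi=A^{-1}\phi$ stands for the family of systems
\[
y(s+1)=A(s,x)\,y(s),\qquad A\in\GL_n(K),\quad x\in X.
\]
No differential equation in $x$ is imposed.

For $R=\C$, the formal solutions contain exponential factors $e^{\fa}$ with
\begin{equation}\label{index}
\fa=\lambda s\log s+\sum_{k=1}^m c_ks^{k/m},\qquad \lambda\in\tfrac1m\Z .
\end{equation}
The numbers $\lambda$ are the \emph{slopes}, and the module is \emph{mild} when they all vanish. In a family, the exponents can collide, and their degrees and ramification can change.

We consider two categories. The category $\Diffc_R^{\rm cs}$ consists of the families with \emph{constant slopes}; it contains every system with $A\in\GL_n(R\{t\})$. Its subcategory $\Diffc_R^{\rm dec}$ consists of the \emph{decomposable} families, for which the formal decomposition according to exponential factors exists over some $R(\!(t^{1/m})\!)$.

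\subsection{Stokes filtered sheaves with parameters}
The solutions of $\M$ that grow at most exponentially on vertical strips form a sheaf $\Per(\M)$ on the circle of directions. It is a module over a sheaf $\Ap$ of Laurent series in $u=e^{2\pi is}$ with coefficients in $R$. We filter it by growth in two ways.

The \emph{fine} filtration is indexed by the functions \eqref{index} with $c_k\in R$. It leads to a category $\St_R(\scr I)$ of Stokes filtered $\Ap$-modules, which for $R=\C$ is Shamoto's category \cite{Mild,Wild}.

The \emph{coarse} filtration is indexed by the functions $\lambda s\log s+cs$ with $c\in\C$, and it ignores subexponential factors. Its graded pieces are local systems of $R$-modules on finite coverings of the circle. The missing information is a meromorphic connection on each graded piece, whose horizontal sections are subexponential. Coarsely filtered modules with such connections form a category $\St_R^\nabla$.

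\subsection{Main results}
\begin{theorem}[Theorem \ref{Main}]\label{IMain}
\leavevmode
\begin{enumerate}
\item For every $R$, there is an equivalence $\RH\colon\Diffc_R^{\rm cs}\to\St_R^\nabla$.
\item If $R$ is a domain, there is an equivalence $\RH\colon\Diffc_R^{\rm dec}\to\St_R(\scr I)$.
\end{enumerate}
In both cases the underlying sheaf of $\RH(\M)$ is $\Per(\M)$.
\end{theorem}

Neither category of difference modules can be enlarged. We say that $\Per(\M)$ \emph{generates} if it spans $\M$ over the holomorphic functions on sectors.

\begin{theorem}\label{Sharp}
Let $\M$ be any difference module over $K$.
\begin{enumerate}
\item $\Per(\M)$ generates if and only if $\M$ has constant slopes.
\item Let $R$ be a domain. Then $\M$ is decomposable if and only if $\Per(\M)$ generates and its fine filtration is a Stokes filtration.
\end{enumerate}
\end{theorem}

For $R=\C$ every module is decomposable. Theorem \ref{IMain}(2) is then due to Shamoto, in \cite{Mild} for mild modules and in \cite{Wild} for wild ones. These are analogues of the Deligne--Malgrange theorem \cite{DMR,Sabbah}, and they build on the analytic classification in \cite{Immink,vdPS}. The sheaf $\Ap$, the filtrations compatible with $u$, and the growth condition on vertical strips are taken from Shamoto's papers. His proofs lift a formal decomposition to sectors. In a general family there is no such decomposition to lift (\S\ref{Ex}).

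Our substitute is Theorem \ref{NF}. It says that a family with constant slopes is, up to exponentially small terms, a sum of twisted time-one maps of \emph{convergent} connections. The connections come from solutions of small exponential type on vertical strips. Such solutions go back to N\"orlund \cite{Norlund} and were used by Krichever \cite{Krichever} to define monodromy. A formal comparison of difference modules with connections appears in \cite[\S3.2]{Mochizuki}. Part (2) of Theorem \ref{IMain} puts no condition on the differences of the exponents. The mechanism behind this is related to the vanishing of Stokes multipliers at coalescing eigenvalues, found by Cotti, Dubrovin and Guzzetti \cite{CDG}.

In part (1) we do not replace the connections by topological data. They form a full subcategory of the difference modules (Lemma \ref{FormalHom}), and describing them is a problem about differential equations with turning points. Part (1) shows that everything else is described by filtered sheaves.

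\subsection{Outline of the paper}
Section \ref{Prel} collects the analytic tools, and \S\ref{SSt} defines the two target categories. In \S\ref{SRH} we deduce Theorem \ref{IMain} from Theorem \ref{NF}, whose two parts are proved in \S\ref{P1} and \S\ref{P2}. Theorem \ref{Sharp} is proved in \S\ref{P3}.

\section{Preliminaries}\label{Prel}

\subsection{Coefficients}\label{Coef}
Write $R=\C\{x\}/I$, where $x$ is a tuple of variables, and let $\fm$ be the maximal ideal. For a polyradius $\rho$, let $B_\rho\subset R$ be the image of the algebra of series with $\sum|f_\nu|\rho^\nu<\infty$. The kernel is closed by Krull's theorem, so $B_\rho$ is a Banach algebra, and $R=\bigcup_\rho B_\rho$. Norms decrease when $\rho$ shrinks, and $\|f\|_{\eps\rho}\le\eps\|f\|_\rho$ for $f\in\fm$ and $0<\eps\le1$. In particular, for small $\rho$, the spectrum of a matrix over $R$ is close to the set of its eigenvalues modulo $\fm$. This provides logarithms and spectral projectors over $R$.

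We use the theorem on privileged neighbourhoods \cite[\S1]{Malgrange}. Given generators $g_j$ of an ideal of $\C\{x\}$, there are arbitrarily small $\rho$, each with a constant $M$, such that every element $f$ of the ideal of finite norm is $\sum a_jg_j$ with $\|a_j\|_\rho\le M\|f\|_\rho$. Let $\delta\in R$ be a non-zero-divisor. Applying the theorem to the preimage of $(\delta)$, we get arbitrarily small $\rho$ such that, for $f\in R$,
\begin{equation}\label{Div}
\delta f\in B_\rho\ \Longrightarrow\ f\in B_\rho\ \text{ and }\ \|f\|_\rho\le M\|\delta f\|_\rho .
\end{equation}

For $m\ge1$ put $\tau=t^{1/m}$, $K_m=R\{\tau\}[\tau^{-1}]$, $\widehat K_m=R(\!(\tau)\!)$ and $\fn=(\fm,\tau)$. A hat denotes extension of scalars to $\widehat K_m$. The map $R\{\tau\}\to R[\![\tau]\!]$ of Noetherian local rings is faithfully flat. A \emph{lattice} is a finitely generated submodule over $R\{\tau\}$, or over $R[\![\tau]\!]$, that spans after inverting $\tau$. Projective modules are always finitely generated. Their rank is constant, since the domain $(R/\fp)(\!(\tau)\!)$ maps to $\C(\!(\tau)\!)$ for every prime $\fp$.

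\subsection{Sheaves on the circle}
Let $S^1_m=\R/2\pi m\Z$ and $S^1=S^1_1$, with coordinate $\theta=\arg s$. The stalk at $\theta$ of the sheaf $\tO$ consists of the holomorphic functions, with values in some $B_\rho$, on sectors $|s|>r$, $|\arg s-\theta|<\eps$. Such a germ is called
\begin{itemize}
\item \emph{moderate} if it is $O(|s|^N)$ for some $N$;
\item \emph{rapidly decaying} if it is $O(|s|^{-N})$ for all $N$, for one sector and one $\rho$;
\item \emph{exponentially small} if it is $O(e^{-\delta|s|})$ for some $\delta>0$;
\item \emph{subexponential} if there is an arc around $\theta$ on which, for every $\eps>0$, it is $O(e^{\eps|s|})$ in $B_\rho$ for some $\rho$ depending on $\eps$.
\end{itemize}
For example, $e^{xs}$ is subexponential for $x\in\fm$. The moderate and the subexponential germs form sheaves of rings $\Am\subset\scr S$. Riemann's extension theorem gives $\Gamma(S^1_m,\Am)=K_m$. The four notions extend to $\tO\otimes P$, for a projective module $P$, by writing $P$ as a summand of a free module.

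The sheaf $\Ap\subset\tO$ has stalk $R\{u\}[u^{-1}]$ if $\sin\theta>0$, stalk $R\{u^{-1}\}[u]$ if $\sin\theta<0$, and stalk $R[u^{\pm1}]$ if $\sin\theta=0$.

\subsection{Gluing}
A \emph{cyclic covering} of $S^1_m$ is a finite covering by open arcs $U_k$ in cyclic order, no three of which meet. We write $V_k$ for the arc where $U_k$ overlaps the next arc $U_{k+1}$. Estimates on an arc are meant uniformly on closed subarcs. The following is the Malgrange--Sibuya lemma with coefficients in $R$.

\begin{lemma}\label{Glue}
\leavevmode
\begin{enumerate}
\item Given matrices $g_k=1+O(\tau)$ over $\tO(V_k)$, there are matrices $h_k$ over $\tO(U_k)$, tending to $1$, with $h_{k+1}=h_kg_k$.
\item If $f_k\in\Am(U_k)$ have rapidly decaying differences, then they have a common asymptotic expansion in $\widehat K_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the Cauchy transform on a small disc in the $\tau$-plane. It sends bounded functions to continuous ones, and its norm tends to $0$ with the radius.

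(1) Let $\chi_k(\theta)$ be smooth, equal to $1$ near the beginning of $V_k$ and to $0$ near its end. On $V_k$ put $f_{k+1}=1+\chi_k(g_k-1)$ and $f_k=f_{k+1}g_k^{-1}$. On the rest of $U_k$ put $f_k=1$. The matrices $(\partial_{\bar\tau}f_k)f_k^{-1}$ glue to a bounded matrix $\omega$. Solve $F=1-\mathcal C(F\omega)$ by contraction and take $h_k=F(0)^{-1}Ff_k$.

(2) Glue the $f_k$ to a smooth function $f$ by a partition of unity in $\theta$. Then $\omega=\partial_{\bar\tau}f$ decays rapidly, and $f-\mathcal C\omega\in K_m$. For each $N$, the function $\mathcal C\omega$ differs from a polynomial by $\tau^N\mathcal C(\tau^{-N}\omega)=O(\tau^N)$.
\end{proof}

\subsection{Summation on a strip}
Put $\Omega=\{|\Re z|<1\}$. Let $C_0$ be an element of a Banach algebra $B$ with $e^{zC_0}=O(e^{\alpha|\Im z|})$ on $\Omega$, and let $0\le\alpha<\beta<\pi$. Let $\mathcal B$ be the Banach space of holomorphic maps $g\colon\Omega\to B$ with finite norm $\sup e^{-\beta|\Im z|}\|g(z)\|$.

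\begin{lemma}\label{Sum}
\leavevmode
\begin{enumerate}
\item For $g\in\mathcal B$ there is a unique $W=\mathsf Sg\in\mathcal B$ with
\[
W(z+1)-e^{C_0}W(z)=g(z)\quad(-1<\Re z<0),\qquad W(0)=0 .
\]
The operator $\mathsf S$ is bounded.
\item Let $C_0=0$. If $g$ is bounded, then $\mathsf Sg=O(1+|z|)$. If $g$ has any exponential type on $\Omega$, then $W(z+1)-W(z)=g(z)$ has a solution of exponential type on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $a$ with $\max(-1,\Re z-1)<a<\min(0,\Re z)$, and put
\[
\mathsf Sg(z)=\frac1{2i}\int_{a-i\infty}^{a+i\infty}\frac{\sin\pi z}{\sin\pi(\zeta-z)\,\sin\pi\zeta}\;e^{(z-\zeta-1)C_0}g(\zeta)\,d\zeta .
\]
This does not depend on $a$. The scalar kernel is $1$-periodic in $z$ and has residue $1/\pi$ at $\zeta=z$, which gives the equation.

For $|\Re z|\le\frac12$ take $a=(\Re z-1)/2$. With $y=\Im z$ and $\eta=\Im\zeta$, the kernel is $O(e^{\pi(|y|-|\eta|-|y-\eta|)})$. The exponent is non-positive, so we may replace $\pi$ by $\beta$. The integrand is therefore $O(\|g\|e^{\beta|y|}e^{(\alpha-\beta)|y-\eta|})$. This bounds $\mathsf Sg$ for $|\Re z|\le\frac12$, and the equation extends the bound to $\Omega$. If $W\in\mathcal B$ solves the homogeneous equation, then $e^{-zC_0}W$ is periodic of type at most $\alpha+\beta<2\pi$, hence constant. This gives uniqueness.

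The bound on the kernel has integral $O(1+|y|)$, which proves the first claim of (2). For the second, apply the formula to $g/\sin^{2N}\pi z$ with $N$ large, and multiply the result by $\sin^{2N}\pi z$. The lines of integration avoid the zeros of the sine.
\end{proof}

\section{Stokes filtered locally free sheaves}\label{SSt}

\subsection{Sheaves of indexes}
Let $\scr I\subset\tO$ be the local system of the functions \eqref{index} with $c_k\in R$ and $m$ arbitrary. Let $\scr J\subset\scr I$ consist of the functions $\lambda s\log s+cs$ with $c\in\C$. We treat two cases together, with the following vocabulary.
\[
\begin{array}{l|llll}
\text{case}&R&\text{indexes }\scr K&\text{\emph{tempered} means}&\text{\emph{negligible} means}\\\hline
\text{coarse}&\text{arbitrary}&\scr J&\text{subexponential}&\text{exponentially small}\\
\text{fine}&\text{a domain}&\scr I&\text{moderate}&\text{rapidly decaying}
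\end{array}
\]
The negligible germs form an ideal in the ring of tempered germs. We write $\fa<_\theta\fb$ if $e^{\fa-\fb}$ is negligible at $\theta$, and $\fa\le_\theta\fb$ if $\fa<_\theta\fb$ or $\fa=\fb$.

\begin{lemma}\label{Fourier}
Let $p=\sum p_\nu u^\nu$ be a germ of $\Ap$ at $\theta$, and let $\fb\in\scr K_\theta$. Then $pe^{-\fb}$ is tempered if and only if $2\pi i\nu s\le_\theta\fb$ whenever $p_\nu\ne0$. It is negligible if and only if all these inequalities are strict.
\end{lemma}
\begin{proof}
The conditions are sufficient, because $p$ is either a finite sum or its extreme power of $u$ times a bounded function.

Conversely, let $pe^{-\fb}$ be tempered. We have $p_\nu u^\nu=\int_0^1p(s+\sigma)e^{-2\pi i\nu\sigma}d\sigma$, and $e^{\fb(s+\sigma)-\fb(s)}$ is moderate uniformly in $\sigma$. Hence $p_\nu e^{\fa}$ is tempered, where $\fa=2\pi i\nu s-\fb$. Suppose that $p_\nu\neq0$ and $\fa\neq0$, and write $\fa$ as in \eqref{index}. In the coarse case $e^\fa$ is a scalar function. In the fine case we evaluate on the dense set of points of $X$ where $p_\nu\ne0$.

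If $\lambda\neq0$, we find $\lambda\cos\theta'\le0$ for all $\theta'$ near $\theta$. So $\lambda\cos\theta<0$, and $\fa<_\theta0$. If $\lambda=0$, let $c_d$ be the highest non-zero coefficient. We find $\Re(c_d(x)e^{id\theta'/m})\le0$ for all $(x,\theta')$ near $(0,\theta)$. A non-constant holomorphic function is open, so $c_d(0)\neq0$. The inequality is then strict at $(0,\theta)$, and again $\fa<_\theta0$.

The last assertion follows, since a non-zero constant is not negligible.
\end{proof}

\subsection{Stokes filtrations}
\begin{definition}
A \emph{$\scr K$-Stokes filtered module} is an $\Ap$-module $\LL$ on $S^1$, together with subgroups $\LL_{\le\fa,\theta}\subset\LL_\theta$ for all $\theta$ and $\fa\in\scr K_\theta$, subject to the following condition. Locally on $S^1$ there are a basis $e_1,\dots,e_n$ of $\LL$ and sections $\fa_j$ of $\scr K$ with
\[
\LL_{\le\fa,\theta}=\Bigl\{\sum_{j,\nu}p_{j,\nu}u^\nu e_j\in\LL_\theta\ \Big|\ \fa_j+2\pi i\nu s\le_\theta\fa\text{ whenever }p_{j,\nu}\ne0\Bigr\}.
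\]
Such a basis is called \emph{adapted}. With the filtered $\Ap$-linear maps as morphisms, these objects form the category $\St_R(\scr K)$.
\end{definition}

By Lemma \ref{Fourier}, the groups $\LL_{\le\fa,\theta}$ and $\LL_{<\fa,\theta}=\sum_{\fb<_\theta\fa}\LL_{\le\fb,\theta}$ are the stalks of subsheaves. The quotient $\gr_\fa\LL$ is a local system of free $R$-modules. A basis is given by the $u^\nu e_j$ with $\fa_j+2\pi i\nu s=\fa$.

Multiplication by $u$ identifies $\gr_\fa\LL$ with $\gr_{\fa+2\pi is}\LL$. So the graded pieces live on the \'etal\'e space of $\scr K/2\pi is\Z$. Each component $\Sigma$ of this space is a finite covering of $S^1$, isomorphic to some $S^1_q$, and we put $K_\Sigma=\Gamma(\Sigma,\Am)\simeq K_q$. We obtain local systems $\gr_\Sigma\LL$ on the circles $\Sigma$, almost all of them zero.

\subsection{Slow connections}\label{Slow}
A \emph{connection} over $K_m$ is a projective module $\N$ with an $R$-linear map $\nabla$ satisfying the Leibniz rule for $d/ds$. Its horizontal sections form a local system $\N^\nabla$ of free $R$-modules on $S^1_m$, and $\tO\otimes_R\N^\nabla=\tO\otimes\N$. Indeed, $\N$ is a summand of a free connection, to which Cauchy's existence theorem applies.

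We call $\N$ \emph{slow} if it has a $\nabla$-stable lattice $L$ such that $\nabla$ is nilpotent on $L/\fn L$. By Cayley--Hamilton, the nilpotence means that $\chi(\nabla)L\subset\tau L$ for a monic $\chi\in R[T]$ congruent to a power of $T$ modulo $\fm$. This condition passes to the lattice $\mathrm{Hom}(L,L')$. Hence duals, internal Homs and projective quotients of slow connections are slow. An example is $\mathcal R_G=(K_m^n,\,d/ds-G/s)$, where $G$ is a matrix over $R$. Its horizontal sections are spanned by the columns of $s^G$.

Let $\xi$ be a column of minimal generators of $L$. Then $\nabla\xi=C\xi$, with $C$ over $R\{\tau\}$ and nilpotent modulo $\fn$. The values $v$ on $\xi$ of a horizontal section of the dual satisfy $v'=Cv$. After conjugating by a complex matrix and shrinking $\rho$, we have $\|C\|\le\eps$ for large $|s|$. By Gronwall's inequality and duality, \emph{the horizontal sections of a slow connection are subexponential on every sector}.

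\begin{definition}
An object of $\St_R^\nabla$ is an object $\LL$ of $\St_R(\scr J)$ together with, for each $\Sigma$, a slow connection $\N_\Sigma$ over $K_\Sigma$ and an isomorphism $\N_\Sigma^\nabla\simeq\gr_\Sigma\LL$. A morphism is a filtered morphism whose graded pieces come from morphisms of connections.
\end{definition}

\section{Riemann--Hilbert correspondence in families}\label{SRH}
In this section we prove Theorem \ref{IMain}, assuming Theorem \ref{NF}.

\subsection{Slopes and models}
We recall the formal theory over an algebraically closed field $\kappa$ of characteristic zero \cite[Ch.~6]{vdPS}. After ramification, a difference module over $\kappa(\!(t)\!)$ is a direct sum of modules that have a lattice on which $s^\lambda\psi$ is bijective. The numbers $\lambda$, counted with multiplicity, are its slopes. They are additive in exact sequences and can be read from the Newton polygon of a cyclic vector. The map $\psi$ preserves some lattice $L$ if and only if all slopes are non-negative. In that case the multiplicity of the slope $0$ is the number of non-zero eigenvalues of $\psi$ on $L/\tau L$. The same holds for $\psi^{-1}$ with signs reversed.

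A difference module over $K_m$ or $\widehat K_m$ has slopes at each prime of $R$, computed over an algebraic closure of the residue field. It has \emph{constant slopes} if they do not depend on the prime.

For $\fa$ as in \eqref{index}, put $\scr E_\fa=(K_m,\,e^{\fa(s)-\fa(s+1)}\phi)$. This module has the solution $e^\fa$ and depends only on $\fa$ modulo $2\pi is\Z$.

For a slow connection $\N$ and $\sigma\in\C$, let $(\psi_\sigma v)(s)$ be the parallel transport of $v(s+\sigma)$ to $s$. In the notation of \S\ref{Slow} we have $\psi_\sigma\xi=P_\sigma\xi$, where $\partial_\sigma P_\sigma=C(s+\sigma)P_\sigma$ and $P_0=1$. The entries of $P_\sigma$ lie in $R\{\tau\}$. So the $\psi_\sigma$ form a one-parameter group that preserves $L$ and has generator $\nabla$. We put $\Exp(\N)=(\N,\psi_1)$.

\begin{definition}
A \emph{model} is a difference module over $K_m$ of the form
\[
\G=\bigoplus_\fa\scr E_\fa\otimes\Exp(\N_\fa),
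\]
where $\fa$ runs through finitely many indexes, distinct modulo $2\pi is\Z$. In a \emph{coarse} model, $\fa\in\scr J$ and $\N_\fa$ is slow. In a \emph{fine} model, $\fa\in\scr I$ and $\N_\fa$ is some $\mathcal R_G$. A module over $K$ is \emph{decomposable} if it becomes isomorphic to a fine model over some $\widehat K_m$.
\end{definition}

Models have constant slopes. Every fine model is also a coarse model: the part of \eqref{index} other than $\lambda s\log s+c_m(0)s$ can be moved into the connection.

\subsection{The sheaf of solutions}\label{Sol}
A \emph{solution} of $\M$ is a section of $\tO\otimes\M$ fixed by $\psi$. By means of the equation, a germ of solution at $\theta$ extends to a half-plane $\Im s\gg0$ if $\sin\theta\ge0$, and to a half-plane $\Im s\ll0$ if $\sin\theta\le0$. Let $\Per(\M)$ be the sheaf of solutions whose extensions have exponential type on vertical half-strips. For instance, $\Per(K)=\Ap$. In each of our two cases we put
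\[
\Per(\M)_{\le\fa}=\{y\in\Per(\M)\mid e^{-\fa}y\text{ is tempered}\}.
\]

\begin{lemma}\label{Model}
Let $\G,\G'$ be models, both coarse or both fine.
\begin{enumerate}
\item The sections $e^\fa z$, with $z$ running through a local basis of $\N_\fa^\nabla$, form an adapted basis of $\Per(\G)$.
\item The sheaf $\Per(\iHom(\G,\G'))$ is the sheaf of $\Ap$-linear maps $\Per(\G)\to\Per(\G')$. A germ $f$ of it is filtered if and only if it is tempered. In that case $f-\gr f$ is negligible, where $\gr f$ is viewed as a block diagonal horizontal map. Moreover, $f$ is then negligible if and only if $\gr f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the sections as $e_j=e^{\fa_j}z_j$. They and the dual frame have exponential type on vertical half-strips, so they form an $\Ap$-basis. The frame $(z_j)$ and its dual are tempered. A map with matrix $(p_{kj})$ in the bases $(e_j),(e'_k)$ has matrix $(p_{kj}e^{\fa'_k-\fa_j})$ in the frames $(z_j),(z'_k)$. All assertions now follow from Lemma \ref{Fourier}.
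\end{proof}

\subsection{Existence of local splittings}
A \emph{sectorial isomorphism} $\M'\to\M$ is a moderate local section of $\Per(\iHom(\M',\M))$ with an inverse of the same kind. It identifies the filtered sheaves of solutions. We write $\M'\approx\M$ if there are sectorial isomorphisms on the arcs of a covering whose differences are exponentially small. This is an equivalence relation, compatible with direct sums and tensor products. By Lemma \ref{Glue}(2), it implies $\widehat\M'\simeq\widehat\M$.

\begin{theorem}\label{NF}
Let $\M$ be a difference module over $K_m$.
\begin{enumerate}
\item If the slopes of $\M$ are constant and lie in $\frac1m\Z$, then $\M\approx\G$ for a coarse model $\G$.
\item If $R$ is a domain and $\widehat\M\simeq\widehat\G$ for a fine model $\G$, then $\M$ and $\G$ are sectorially isomorphic near every direction.
\end{enumerate}
\end{theorem}

\subsection{The functor and the main theorem}
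By Theorem \ref{NF} and Lemma \ref{Model}, the sheaf $\LL=\Per(\M)$ is Stokes filtered in each of the two cases. In the fine case we put $\RH(\M)=\LL$.

In the coarse case we also need the connections. Define
\[
\scr N_\fa=\Bigl\{\sum f_j\otimes[y_j]\in\scr S\otimes_R\gr_\fa\LL\ \Big|\ e^{-\fa}\sum f_jy_j\text{ is moderate}\Bigr\}.
\]
The condition does not depend on the lifts $y_j\in\LL_{\le\fa}$, because $e^{-\fa}\LL_{<\fa}$ is exponentially small. These sheaves are compatible with multiplication by $u$, with morphisms and with sectorial isomorphisms. They define a sheaf $\scr N_\Sigma$ on each $\Sigma$, and we put $\N_\Sigma=\Gamma(\Sigma,\scr N_\Sigma)$, with $\nabla=d/ds\otimes1$.

We check that $\N_\Sigma$ is a slow connection with horizontal sections $\gr_\Sigma\LL$. For a model, $\scr N_\fa=\Am\otimes\N_\fa$. If $K_m\otimes\M\approx\G$, the sectorial isomorphisms all induce the same map on graded pieces, by Lemma \ref{Model}(2). Thus the pull-back of $\scr N_\Sigma$ to $S^1_m$ is $\Am\otimes\N_\fa$, with global sections $\N_\fa$. Galois descent along $S^1_m\to\Sigma$ shows that $\N_\Sigma$ is a connection with $K_m\otimes_{K_\Sigma}\N_\Sigma=\N_\fa$. If $(L,\chi)$ is as in \S\ref{Slow} for $\N_\fa$, then $L\cap\N_\Sigma$ and a power of $\chi$ show that $\N_\Sigma$ is slow. We put $\RH(\M)=(\LL,(\N_\Sigma)_\Sigma)$.

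\begin{theorem}\label{Main}
The functor $\RH\colon\Diffc^{\rm cs}_R\to\St_R^\nabla$ is an equivalence. If $R$ is a domain, so is $\RH\colon\Diffc_R^{\rm dec}\to\St_R(\scr I)$.
\end{theorem}

\subsection{Full faithfulness}
We have $\tO\otimes_{\Ap}\Per(\M)=\tO\otimes\M$. So a morphism $\RH(\M)\to\RH(\M')$ extends uniquely to a map $f\colon\tO\otimes\M\to\tO\otimes\M'$ that commutes with $\psi$. Near any direction, identify $\M$ and $\M'$ with their models. In the fine case, $f$ is moderate by Lemma \ref{Model}(2). In the coarse case, the same lemma shows that $f$ is a morphism of connections plus an exponentially small term, so $f$ is again moderate. Since $\Gamma(S^1,\Am)=K$, the map $f$ comes from a unique morphism $\M\to\M'$.

\subsection{Essential surjectivity}
Let $\LL$ be an object of the target category. In the coarse case, connections $\N_\Sigma$ are given. In the fine case, let $\N_\Sigma=\mathcal R_G$, where $e^{2\pi iqG}$ is the monodromy of $\gr_\Sigma\LL$ on $\Sigma\simeq S^1_q$. The function $e^{\fa(s)-\fa(s+1)}$ is single-valued on $\Sigma$ and defines a module $\scr E_\Sigma$ of rank one over $K_\Sigma$. Put
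\[
\G=\bigoplus_\Sigma\scr E_\Sigma\otimes_{K_\Sigma}\Exp(\N_\Sigma),
\]
regarded as a module over $K$. It becomes a model over a suitable $K_m$, and $\gr\,\Per(\G)=\gr\,\LL$.

On the arcs $U_k$ of a cyclic covering, adapted bases give filtered isomorphisms $\eta_k\colon\Per(\G)\to\LL$ that induce the identity on graded pieces. By Lemma \ref{Model}(2), $g_k=\eta_k^{-1}\eta_{k+1}$ differs from $1$ by a negligible term.

Write $K^n=\G\oplus P$, and let $\varpi$ be the projector onto $\G$. Lemma \ref{Glue}(1) gives $h_k$ with $h_{k+1}=h_k(g_k\oplus1)$. The matrices $h_k\varpi h_k^{-1}$ glue to a projector over $K$. Let $\M$ be its image. The $h_k$ restrict to isomorphisms $H_k\colon\Am\otimes\G\to\Am\otimes\M$. Since $g_k$ commutes with $\psi$, the maps $H_k\psi H_k^{-1}$ glue and make $\M$ a difference module.

Near a vertical direction, $H_k^{\pm1}$ is moderate and therefore a section of $\Per$. The relation $H_{k+1}=H_kg_k$ carries the bound on vertical half-strips along each half-circle. So every $H_k$ is a sectorial isomorphism. Their differences are negligible, so $\widehat\M\simeq\widehat\G$ by Lemma \ref{Glue}(2), and $\M$ lies in the required category. Finally, the maps $H_k\eta_k^{-1}$ glue to a filtered isomorphism $\LL\simeq\Per(\M)$. In the coarse case it identifies $\Am\otimes\N_\Sigma$ with $\scr N_\Sigma$, and hence respects the connections. This proves Theorem \ref{Main}.\qed

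\subsection{Examples}\label{Ex}
Let $R=\C\{x\}$, and consider the systems with matrices
\[
\begin{pmatrix}e^x&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}e^x&t\\0&1\end{pmatrix},\qquad
\begin{pmatrix}xs&-1\\1&0\end{pmatrix}.
\]
The first is decomposable. Its exponents $xs$ and $0$ collide at $x=0$ and are incomparable in every direction.

The second has constant slopes but is not decomposable. Indeed, a decomposition would give a non-zero solution over $\widehat K_m$. Over the fraction field of $R$, every Laurent series solution is a constant multiple of $(\sum_{\nu\ge1}a_\nu t^\nu,\,1)$. Here $(1-e^x)a_1=1$, and $(1-e^x)a_\nu$ equals $(\nu-1)a_{\nu-1}$ plus a combination of earlier coefficients. So $a_\nu$ has a pole of order $\nu$ at $x=0$.

The third is the recurrence for the Bessel functions $J_s(2/x)$. Its slopes are $\pm1$ for $x\ne0$ and $0,0$ for $x=0$. By Theorem \ref{Sharp}, its sheaf $\Per$ does not generate.

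\section{Proof of Theorem \ref{NF}(1)}\label{P1}
We treat in turn differential systems, mild systems, systems with several slopes, and general modules.

\subsection{Splitting a differential system}
The next lemma combines Sibuya's block diagonalization \cite{Sibuya} with gluing.

\begin{lemma}\label{Split}
Let $w=\tau^{-d}$ with $d\ge1$, and let $C$ be a square matrix over $R\{\tau\}$. There are matrices $C_c$ over $R\{\tau\}$, indexed by the eigenvalues $c$ of $C$ modulo $\fn$, with the following properties. Each $C_c-c$ is nilpotent modulo $\fn$. On the arcs of a covering there are isomorphisms from $dy/dw=(\bigoplus C_c)y$ to $dy/dw=Cy$, bounded with bounded inverses, whose differences are locally $O(e^{-\delta|w|})$ with $\delta>0$.
\end{lemma}
\begin{proof}
After a conjugation over $R$, we have $C=C^0+E$ with $E=O(\tau)$, where $C^0$ is constant and block diagonal according to the $c$. For $X$ block off-diagonal, the gauge transformation $G=1+X$ makes the system block diagonal if
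\begin{equation}\label{Ric}
dX/dw-[C^0,X]=(E+EX)_{\rm off}-X(E+EX)_{\rm diag}.
\end{equation}
Fix a direction $\vartheta$ in the $w$-plane, and a narrow cone around it with vertex $re^{i\vartheta}$. On the block $(c,c')$ put $\mu=c-c'\neq0$. There $e^{\zeta\operatorname{ad}C^0}=O(e^{\Re\mu\zeta+\eps|\zeta|})$, with $\eps$ as small as we wish after shrinking $\rho$.

We invert the left side of \eqref{Ric} by $f\mapsto\int^we^{(w-\zeta)\operatorname{ad}C^0}f(\zeta)\,d\zeta$. If $\Re(\mu e^{i\vartheta})<0$, we integrate along the segment from the vertex. Otherwise we integrate from infinity, in a fixed direction $\vartheta'$ of the cone with $\Re(\mu e^{i\vartheta'})>0$. The kernel decays exponentially in $|w-\zeta|$. So this operator is bounded for the norm $\sup\|f/\tau\|$, uniformly in $r$. For large $r$, contraction gives a solution $X=O(\tau)$.

We obtain $G_k=1+O(\tau)$ on the arcs of a cyclic covering. Each block of $G_k^{-1}G_{k+1}$ is horizontal for the two block diagonal systems. Apply Lemma \ref{Glue}(1) to the diagonal blocks, and replace $G_k$ by $G_kh_k^{-1}$. The diagonal blocks of the transition matrices become $1$. The block diagonal systems therefore glue to a matrix $\bigoplus C_c$, which tends to $C^0$ and so is holomorphic at $\tau=0$.

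An off-diagonal block of a transition matrix is bounded and equals $e^{\mu w}Z_cbZ_{c'}^{-1}$. Here $b$ is constant and $Z_c$ is a fundamental matrix for $C_c-c$, so that $Z_c^{\pm1}=O(e^{\eps|w|})$. If $b\ne0$, then $\Re\mu w$ cannot be positive in any direction of the open overlap. It is thus negative there, and the block decays as claimed.
\end{proof}

\subsection{Mild systems}
For $k\in\Z/2m$ and large $r$, let $D_k$ be the part of the sector $|\arg s-k\pi|<\pi$ where $(-1)^k\Re s>r$ or $|\Im s|>r$. Then $D_k\cap D_{k+1}$ is an upper or lower half-plane.

\begin{proposition}\label{MildCase}
Theorem \ref{NF}(1) holds for a system with $A\in\GL_n(R\{\tau\})$. Moreover, such a system has a fundamental matrix $Y_k$ on $D_k$ with $Y_k^{\pm1}=O(e^{M|s|})$ for some $M$.
\end{proposition}
\begin{proof}
Twist by some $\scr E_{cs}$ so that no eigenvalue of $A$ modulo $\fn$ is a negative real number. The constant term of $A$ is then $e^{C_0}$, where the spectrum of $C_0$ in $B=M_n(B_\rho)$ lies in a strip $|\Im c|<\alpha$ with $\alpha<\pi$. Fix $\beta\in(\alpha,\pi)$, so that Lemma \ref{Sum} applies.

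Let $s_0\in D_k$ with $(-1)^k\Re s_0>r$, and put $E(z)=A(s_0+z)-e^{C_0}$. By Lemma \ref{Sum}(1), an element $P\in\mathcal B$ satisfies $P(z+1)=A(s_0+z)P(z)$ and $P(0)=b$ if and only if
\[
P=e^{zC_0}b+\mathsf S(EP).
\]
For large $r$ the right side is a contraction, uniformly in $s_0$. So there is a unique solution, and its norm is $O(\|b\|)$ uniformly in $s_0$.

Consider the right $B$-module of matrix solutions on $D_k$ that are $O(e^{\beta|\Im s|})$ on vertical strips. We have shown that evaluation at any such $s_0$ maps it bijectively onto $B$. A generator $Y_k$ is therefore invertible, and
\begin{equation}\label{Unif}
\|Y_k(s_0+z)Y_k(s_0)^{-1}\|\le Me^{\beta|\Im z|}\qquad(z\in\Omega)
\end{equation}
with $M$ independent of $s_0$. Fixing either $s_0$ or $s_0+z$, and then using the equation, we get
\begin{equation}\label{Ygrow}
Y_k(s)^{\pm1}=O(e^{\beta|\Im s|+M'|\Re s|})\quad\text{on }D_k .
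\end{equation}
By \eqref{Unif} and Cauchy's inequality, $F_k=Y_k'Y_k^{-1}$ is bounded for $(-1)^k\Re s>r$. The relation $F_k(s+1)=A'A^{-1}+AF_kA^{-1}$ extends this bound to the part of $D_k$ where $(-1)^k\Re s\ge0$.

On $D_k\cap D_{k+1}$, the matrix $T_k=Y_k^{-1}Y_{k+1}$ and its inverse are periodic and $O(e^{2\beta|\Im s|})$. Since $2\beta<2\pi$, we have $T_k=T_k^0+O(e^{-2\pi|\Im s|})$ with $T_k^0$ constant and invertible. By \eqref{Ygrow},
\[
g_k:=Y_kT_k^0Y_{k+1}^{-1}=1+O\bigl(e^{-2(\pi-\beta)|\Im s|+2M'|\Re s|}\bigr).
\]
Thus $g_k-1$ is exponentially small on an arc around the vertical direction. Lemma \ref{Glue}(1) gives $h_k$, on arcs slightly larger than $|\theta-k\pi|\le\pi/2$, with $h_{k+1}=h_kg_k$.

The matrices $Z_k=h_kY_k$ satisfy $Z_{k+1}=Z_kT_k^0$. Hence
\[
C=Z_k'Z_k^{-1}=h_k'h_k^{-1}+h_kF_kh_k^{-1}
\]
is single-valued and bounded, so its entries lie in $R\{\tau\}$. The $h_k$ carry the given system to the time-one map of $y'=Cy$, and their differences are exponentially small. Now apply Lemma \ref{Split} with $d=m$, that is, with $w=s$. The time-one map of $y'=C_cy$ is $\scr E_{cs}\otimes\Exp(\N_c)$, where $\N_c$ is the slow connection $d/ds-(C_c-c)$.

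It remains to see that the isomorphisms obtained are sections of $\Per$. All the difference systems involved have bounded matrices with bounded inverses. A point $s$ of a vertical half-strip is reached from a given sector in $O(|s|)$ steps, so a moderate solution has exponential type there.
\end{proof}

\subsection{Separating the slopes}
Call a system \emph{standard} if
\begin{equation}\label{Std}
A=\diag(s^{\lambda_1},\dots,s^{\lambda_p})\,(U_0+O(\tau)),\qquad\lambda_1>\dots>\lambda_p\ \text{ in }\tfrac1m\Z,
\end{equation}
where the $s^{\lambda_j}$ are scalar blocks and $U_0\in\GL_n(R)$ is block diagonal.

\begin{proposition}\label{StdCase}
Theorem \ref{NF}(1) holds for standard systems.
\end{proposition}
\begin{proof}
We say that $G$ \emph{transforms} $A$ into $G(s+1)^{-1}AG$.

\emph{Step 1: triangular forms.} Write $A$ in $2\times2$ block form, separating $\lambda_1$ from the other slopes. On $D_k$ consider the equations
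\begin{align}
W(s)&=A_{11}^{-1}\bigl(W(s+1)(A_{21}W(s)+A_{22})-A_{12}\bigr)&&(k\text{ even}),\label{Stable}\\
W(s+1)&=(A_{21}+A_{22}W(s))(A_{11}+A_{12}W(s))^{-1}&&(k\text{ odd}).\notag
\end{align}
The domain $D_k$ is stable under $s\mapsto s+(-1)^k$. The block $s^{-\lambda_1}A_{11}$ has bounded inverse, and the other blocks of $s^{-\lambda_1}A$ are $O(\tau)$. For large $r$, each equation is therefore a contraction on the unit ball of bounded holomorphic functions, and its solution is $O(\tau)$.

The matrix $\left(\begin{smallmatrix}1&W\\0&1\end{smallmatrix}\right)$ for even $k$, or $\left(\begin{smallmatrix}1&0\\W&1\end{smallmatrix}\right)$ for odd $k$, transforms $A$ into block triangular form. The two diagonal blocks are again of the shape \eqref{Std} on $D_k$. Repeating this, we find $G_k=1+O(\tau)$ that transforms $A$ into a matrix $A^{(k)}$. It is block lower triangular for even $k$ and block upper triangular for odd $k$, and its diagonal part has the shape \eqref{Std}.

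\emph{Step 2: non-real directions.} On $D_k\cap D_{k+1}$, factor $G_k^{-1}G_{k+1}=n_kd_k\tilde n_k^{-1}$ with all factors $1+O(\tau)$. Here $d_k$ is block diagonal, and $n_k$, $\tilde n_k$ are unipotent and triangular like $A^{(k)}$, $A^{(k+1)}$ respectively. The matrix $G_kn_kd_k=G_{k+1}\tilde n_k$ transforms $A$ into a matrix that is both lower and upper block triangular. Consequently $G_kn_k$ transforms $A$ into the diagonal part of $A^{(k)}$, and $d_k$ transforms that into the diagonal part of $A^{(k+1)}$.

Apply Lemma \ref{Glue}(1) to the blocks of the $d_k$, and replace $G_k$ by $G_kh_k^{-1}$ on $|\arg s-k\pi|<2\pi/3$. Then $d_k=1$, and the diagonal parts glue to
\[
A^0=\bigoplus_j s^{\lambda_j}A_j,\qquad A_j\text{ invertible over }R\{\tau\}.
\]
The matrix $H_k=G_kn_k=G_{k+1}\tilde n_k$ is bounded with bounded inverse on the half-plane $D_k\cap D_{k+1}$. It is a sectorial isomorphism from $A^0$ to $A$. Each block of $A^0$ is the twist by $\scr E_{\lambda_js\log s}$ of a system as in Proposition \ref{MildCase}. So it remains to find sectorial isomorphisms near the real directions that are exponentially close to the $H_k$.

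\emph{Step 3: real directions.} Let $k$ be even. On $\Re s>r$, the system $A^0$ has a fundamental matrix $Y=\bigoplus e^{\lambda_js\log s}Y_j$ with $Y_j^{\pm1}=O(e^{M|s|})$. It transforms $A^{(k)}$ into a unipotent lower triangular system of exponential type on vertical strips. We solve this system one subdiagonal at a time by Lemma \ref{Sum}(2). This gives a unipotent lower triangular fundamental matrix $Q_0$ of exponential type on vertical strips.

The matrix $Q=YQ_0Y^{-1}$ transforms $A^{(k)}$ into $A^0$. Both $Q$ and $Q^{-1}$ have exponential type on vertical strips. By the equation, they are $O(e^{M|s|\log|s|})$ on the half-plane, for some $M$.

For $\Im s>r$ we have $n_k^{-1}Q=YpY^{-1}$, with $p$ unipotent lower triangular, periodic and of exponential type. The block $(j,l)$ of $YpY^{-1}$, for $j>l$, is
\[
O\bigl(\exp((\lambda_j-\lambda_l)\Re s\,\log|s|+M|s|)\bigr).
\]
Since $\lambda_j<\lambda_l$, the difference $G_kQ-H_k$ is exponentially small for $0<\theta-k\pi<\pi/2$. The same argument compares $G_kQ$ with $H_{k-1}$ below the real axis. By Phragm\'en--Lindel\"of, $Q^{\pm1}$ is bounded for $|\arg s-k\pi|\le\pi/4$. So $G_kQ$ is the required sectorial isomorphism. For odd $k$, both the triangularity and the sign of $\Re s$ are reversed, and the argument is the same.
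\end{proof}

\subsection{Presentations}
We do not assume that $\M$ has a free lattice adapted to its slopes, so a further reduction is needed. The first half of the next proof follows the construction of slope filtrations of $F$-crystals \cite{Katz}.

\begin{lemma}\label{Pres}
A module $\M$ over $K_m$ with constant slopes in $\frac1m\Z$ is a quotient of a standard system.
\end{lemma}
\begin{proof}
We first show that $\widehat\M$ has a lattice $\bigoplus L_\lambda$ with $s^\lambda\psi L_\lambda=L_\lambda$. After multiplying $\psi$ by a power of $\tau$, we may assume that the smallest slope is $0$.

For a prime $\fp$ and $v\in\widehat\M/\fp\widehat\M$, the pole orders of the $\psi^kv$, $k\ge0$, are bounded, since this can be checked over the residue field. By Noetherianity, $\widehat\M/\fp\widehat\M$ has a $\psi$-stable lattice. This property passes to extensions: lift generators from the quotient, and multiply the lattice of the submodule by a large power of $\tau^{-1}$. Now $R$ has a finite filtration with quotients $R/\fp$, and $\widehat\M$ is flat over $R$. So $\widehat\M$ has a $\psi$-stable lattice $L$.

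The map $\psi$ is $R$-linear on the finite $R$-module $L/\tau^jL$. As $R$ is Henselian, this module is the direct sum of $\bigcap_k\operatorname{im}\psi^k$, on which $\psi$ is bijective, and of the set of $v$ with $\psi^kv\to0$ $\fm$-adically. These descriptions show that both summands are $R[\![\tau]\!]$-modules. In the limit we get $L=L_0\oplus L'$. The module $L_0[\tau^{-1}]$ has only the slope $0$, at every prime. The module $L'[\tau^{-1}]$ has positive slopes at $\fm$. Since ranks are constant, $L'[\tau^{-1}]$ has constant slopes, and fewer of them. Induction gives the lattice $\bigoplus L_\lambda$.

Let $\hat\xi$ be a row formed by minimal generators of the $L_\lambda$. By Nakayama's lemma, $\hat\xi=\psi(\hat\xi)\hat A$, where $\hat A$ is block diagonal and its blocks are $s^\lambda$ times invertible matrices over $R[\![\tau]\!]$. Approximate $\hat\xi$ and $\hat A$ to order $N$ by convergent $\xi$ and $A_1$. For large $N$, the row $\xi$ generates $\bigoplus L_\lambda$. By faithful flatness, it generates the lattice $\Lambda=\M\cap\bigoplus L_\lambda$ of $\M$.

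The entries of $\xi-\psi(\xi)A_1$ lie in $\tau^{N-N_0}\psi(\Lambda)$, with $N_0$ independent of $N$. Hence $\xi=\psi(\xi)A$ for a convergent $A\equiv\hat A$ modulo $\tau^{N-N_0}$. For large $N$ the system $A$ is standard, and $y\mapsto\xi y$ is the required surjection.
\end{proof}

\subsection{End of the proof}
The kernel of the surjection in Lemma \ref{Pres} is projective and has constant slopes. So $\M$ is the cokernel of a morphism $f\colon\scr F_1\to\scr F_0$ of standard systems. By Proposition \ref{StdCase}, there are coarse models $\G_j$ and sectorial isomorphisms $H_{j,k}\colon\G_j\to\scr F_j$ with exponentially small differences.

By Lemma \ref{Model}(2), each $f_k=H_{0,k}^{-1}fH_{1,k}$ is exponentially close to $\gr f_k$, and the $\gr f_k$ agree on overlaps. They are moderate, so they define a block diagonal morphism of connections $\varphi\colon\G_1\to\G_0$. Taking asymptotic expansions shows that $\varphi$ and $f$ are isomorphic over $\widehat K_m$. By faithful flatness, $\G=\operatorname{coker}\varphi$ is projective. It is thus a coarse model, and the kernel and image of $\varphi$ are projective too.

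Near any direction we can therefore choose graded horizontal frames in which
\[
\varphi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
f_k=\begin{pmatrix}1+a&b\\c&e\end{pmatrix},
\]
with $a,b,c,e$ exponentially small. The determinant of $1+a$ lies in $\Ap$ and is exponentially close to $1$. By Lemma \ref{Fourier} it is a unit of $\Ap$, so $(1+a)^{-1}$ is again a section of $\Per$. The image of $f$ is projective, of rank equal to the size of $a$. So all larger minors of $f_k$ vanish, and
\[
f_k=\begin{pmatrix}1+a&0\\c&1\end{pmatrix}\varphi\begin{pmatrix}1&(1+a)^{-1}b\\0&1\end{pmatrix}.
\]
The outer factors are sectorial automorphisms, exponentially close to $1$. After refining the covering, we absorb them into $H_{0,k}$ and $H_{1,k}$, which gives $f_k=\varphi$. The $H_{0,k}$ then induce sectorial isomorphisms $\G\to\M$ with exponentially small differences.\qed

\section{Proof of Theorem \ref{NF}(2)}\label{P2}

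\subsection{Reduction to connections}
\begin{lemma}\label{FormalHom}
A formal morphism between coarse models is block diagonal and horizontal.
\end{lemma}
\begin{proof}
A block of the morphism is a formal fixed vector $v$ of $\scr E_\fb\otimes\Exp(\N)$. Here $\fb=\lambda s\log s+cs$, and $\N$ is slow, with a lattice $L$ as in \S\ref{Slow}. Multiplying $L$ by a power of $\tau$, we may assume that $v$ lies in its completion.

If $\lambda\ne0$, then $\psi$ or $\psi^{-1}$ raises the $\tau$-adic order, so $v=0$. Let $\lambda=0$. On the finite-dimensional space $L/\fn^NL$, the map $\nabla$ is nilpotent and $\psi=e^{-c}e^\nabla$. So $\psi-1$ is invertible if $e^c\neq1$, and is $\nabla$ times an invertible map if $e^c=1$. Letting $N\to\infty$ gives $v=0$ or $\nabla v=0$ respectively.
\end{proof}

By Theorem \ref{NF}(1), we may assume in part (2) that $\M$ is a coarse model. We regard the fine model $\G$ as a coarse model too. By Lemma \ref{FormalHom}, each connection occurring in $\M$ is formally isomorphic to the corresponding connection in $\G$. The latter is \emph{elementary}: it has a fundamental matrix $\bigoplus e^{\fb_j}s^{G_j}$ with $\fb_j\in\tau^{-1}R[\tau^{-1}]$. Horizontal maps between slow connections are sections of $\Per$. So the following proposition completes the proof.

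\begin{proposition}\label{ODE}
Let $R$ be a domain, and let $\N$ be a connection formally isomorphic to an elementary connection. Then near every direction there is a horizontal isomorphism between them that is moderate with moderate inverse.
\end{proposition}

\subsection{Convergence at a collision}
\begin{lemma}\label{Conv}
Let $R$ be a domain and $w=\tau^{-d}$ with $d\ge1$. Let $C=\sum C_k\tau^k$ be convergent, with $C_0=\diag(b_j)$ and all $b_j\in\fm$. Let $\Pi=\sum_{\nu\ge0}\Pi_\nu\tau^\nu$ be a projector over $R[\![\tau]\!]$ with $d\Pi/dw=[C,\Pi]$. Suppose that $\Pi_0$ is the coordinate projector onto $\{j\mid b_j=b\}$ for some $b\in R$. Then $\Pi$ converges.
\end{lemma}
\begin{proof}
With $\Pi_\nu=0$ for $\nu<0$, the differential equation reads
\begin{equation}\label{Rec}
-\frac\nu d\,\Pi_\nu=\sum_{k\ge0}[C_k,\Pi_{\nu+d-k}].
\end{equation}
We use it twice, once solved for $\Pi_{\nu+d}$ and once for $\Pi_\nu$.

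\emph{A Gevrey bound.} Choose a small $\rho$ such that \eqref{Div} holds for the product of the non-zero differences $b_j-b$. Then \eqref{Rec} determines the off-diagonal blocks of $\Pi_\nu$, relative to $\Pi_0$, from the earlier coefficients. The equation $\Pi^2=\Pi$ determines the diagonal blocks. By induction, all $\Pi_\nu$ have entries in $B_\rho$, and the norms $p_\nu=\|\Pi_\nu\|$ satisfy
\[
p_\nu\le M\Bigl(\nu p_{\nu-d}+\sum_{k\ge1}M^kp_{\nu-k}+\sum_{0<k<\nu}p_kp_{\nu-k}\Bigr)\qquad(\nu\ge1).
\]
Here $M$ is chosen so that also $2\|C_k\|\le M^k$ for $k\ge1$. The numbers $p_\nu/(\nu!)^{1/d}$ satisfy the same inequality with the factor $\nu$ replaced by $d$. They are therefore dominated by the coefficients of the solution of
\[
Q=p_0+M\Bigl(dT^dQ+\frac{MT}{1-MT}\,Q+(Q-p_0)^2\Bigr),\qquad Q(0)=p_0,
\]
which converges by the implicit function theorem. So $p_\nu=O(\gamma_\nu)$, where $\gamma_\nu=\ell^\nu(\nu!)^{1/d}$ for some $\ell\ge2M$.

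\emph{Convergence.} Shrinking $\rho$ preserves this bound and the bounds on the $C_k$. Since $C_0\equiv0$ modulo $\fm$, we can arrange that $\eps=2\|C_0\|$ satisfies $4d\eps\ell^d\le1$. Using the new norm from now on, \eqref{Rec} gives
\[
p_\nu\le(\mathsf Tp)_\nu:=\frac d\nu\Bigl(\eps p_{\nu+d}+\sum_{k\ge1}M^kp_{\nu+d-k}\Bigr).
\]
Let $\omega_\nu$ be either $\ell^\nu$ or $\gamma_\nu$. Then
\[
(\mathsf T\omega)_\nu\le\frac d\nu\bigl(\eps\ell^d(\nu+d)+2M\ell^{d-1}(\nu+d)^{1-1/d}\bigr)\omega_\nu\le\tfrac12\omega_\nu
\]
for $\nu\ge\nu_0$, with $\nu_0$ large. Choose $a>0$ with $p_\nu\le a\ell^\nu$ for $\nu<\nu_0$. For $\eta>0$, the number $\kappa=\sup_\nu p_\nu/(a\ell^\nu+\eta\gamma_\nu)$ is finite. The last two displays give $\kappa\le\max(1,\kappa/2)$, so $\kappa\le1$. Letting $\eta\to0$, we get $p_\nu\le a\ell^\nu$ for all $\nu$.
\end{proof}

\subsection{Proof of Proposition \ref{ODE}}
We use induction on the largest degree $d$ of the $\fb_j$ in $\tau^{-1}$. Approximating the formal isomorphism gives a basis of $\N$ in which that isomorphism is congruent to $1$ modulo a high power of $\tau$.

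Let $d=0$. The formal isomorphism $\sum F_\nu\tau^\nu$ solves a linear system $\tau\,dF/d\tau=\sum_k\tau^kE_k(F)$ with convergent coefficients. Thus $(\nu-E_0)F_\nu=\sum_{k\ge1}E_kF_{\nu-k}$. For large $\nu$, the operator $\nu-E_0$ has an inverse of norm $O(1/\nu)$ over a fixed $B_\rho$. So the series converges.

Let $d\ge1$ and $w=\tau^{-d}$, and let $b_j$ be the coefficient of $w$ in $\fb_j$. Then $\N$ is a system $dy/dw=Cy$ over $R\{\tau\}$ with constant term $\diag(b_j)$. By Lemma \ref{Split} and Lemma \ref{Glue}(2), we may replace it by $\bigoplus C_c$. A formal horizontal map between blocks belonging to different $c$ vanishes, as its leading coefficient shows. So the formal isomorphism respects the blocks, and we may treat a single one.

After a twist by $e^{-cw}$, all $b_j$ lie in $\fm$. Choose the basis again as at the beginning of the proof. For each value $b\in R$ taken by the $b_j$, the formal projector onto the summands with $b_j=b$ converges by Lemma \ref{Conv}. So $\N$ splits accordingly over $K_m$. On each summand, a twist by $e^{-bw}$ lowers $d$, and the induction hypothesis applies.\qed

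\section{Proof of Theorem \ref{Sharp}}\label{P3}
Theorem \ref{NF} and Lemma \ref{Model} show that $\Per(\M)$ has the stated properties when $\M$ has constant slopes or is decomposable. We prove the converses.

\subsection{Reduction to a simple eigenvalue}
Suppose that $\Per(\M)$ generates, and that the slopes at a prime $\fp$ differ from those at $\fm$. Generation is preserved by local homomorphisms of analytic algebras, by ramification, by exterior powers and by twists with $\scr E_{\lambda s\log s}$.

Replace $R$ by $R/\fp$, and choose $v\in\M$ that is cyclic over the fraction field of $K$. Consider a non-zero coordinate of $v\wedge\psi v\wedge\dots\wedge\psi^{n-1}v$, where $n$ is the rank, and the non-zero coefficients in $K$ of an equation of order $n$ for $v$. Choose a curve germ in $(X,0)$ on which none of their leading coefficients vanishes identically. Restriction to this curve preserves the generic slopes. So we may assume $R=\C\{x\}$.

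Let $\sigma_k$ and $\sigma_k^0$ be the sums of the $k$ largest slopes at the generic point and at $x=0$. After ramification, twist $\bigwedge^k\M$ so that its largest generic slope is $0$. As in the proof of Lemma \ref{Pres}, $\psi^{-1}$ then preserves a lattice. It also preserves the double dual of this lattice, which is free because $\C\{x,\tau\}$ is regular of dimension two. The twisted module is thus a system whose matrix $A$ has entries in $\C\{x,\tau\}$. In particular, $\sigma^0_k\le\sigma_k$.

The sequences $\sigma$ and $\sigma^0$ are concave and not equal. So $\sigma_k^0<\sigma_k$ at some vertex $k$ of the polygon $\sigma$, and we fix this $k$. The slope $0$ then has multiplicity one generically and does not occur at $x=0$. Hence $A|_{\tau=0}$ has exactly one eigenvalue $a(x)\not\equiv0$. It equals the trace, and it vanishes at $x=0$ to some order $q\ge1$.

\subsection{The winding argument}
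Conjugate $A|_{\tau=0}$ into a scaled Jordan form over $\C(\!\{x\}\!)$. On a small closed annulus around $x=0$ we obtain
\[
A=a(x)\bigl(\diag(1,J)+O(\tau)\bigr),
\]
with $J$ a constant nilpotent matrix of norm at most $\frac12$. For $\Re s>r$, equation \eqref{Stable} is again a contraction, and it has a bounded solution $W$ that is holomorphic in $x$ on the annulus.

Let $y=(y_1,y_2)$ be a germ of $\Per$ at $\theta=\pi/2$. We take the annulus so small that $y$ is defined on it. The function $f=y_1-Wy_2$ is single-valued in $x$ and satisfies
\[
f(s+1)=a(x)e^{g(s,x)}f(s),
\]
where $g$ is bounded and holomorphic for $\Re s>r$. On a vertical strip of width $2$, Lemma \ref{Sum}(2) gives $h=O(|s|)$, single-valued in $x$, with $h(s+1)-h(s)=g$.

For $x$ in the universal covering of the annulus, the function $p=fe^{-h}a(x)^{-s}$ is periodic in $s$. It has exponential type as $\Im s\to+\infty$, locally uniformly in $x$. Write $p=\sum p_\nu(x)u^\nu$. By the identity theorem, the set of $\nu$ with $p_\nu\not\equiv0$ is bounded below. One turn of $x$ multiplies $p$ by $u^{-q}$, so this set is invariant under translation by $q$. It is therefore empty, and $f=0$.

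So any finitely many germs of $\Per$ at $\pi/2$ satisfy the relation $y_1=Wy_2$ on arbitrarily small annuli, and they cannot generate. This contradiction proves (1).

\subsection{The decomposable case}
Let $R$ be a domain. Suppose that $\Per(\M)$ generates and that its fine filtration is a Stokes filtration. By (1) and Theorem \ref{NF}(1), we have $\tO\otimes\Per(\M)=\tO\otimes\M$. By Theorem \ref{Main}, $\Per(\M)\simeq\RH(\M')$ for a decomposable $\M'$. We obtain an isomorphism $f\colon\tO\otimes\M'\to\tO\otimes\M$ that commutes with $\psi$.

Locally, $\Am\otimes\M'$ has a basis $e^{-\fa_j}e_j$ with $(e_j)$ adapted, and $f$ sends it to moderate sections. So $f$ is defined over $K$. It is bijective wherever $t\neq0$, so its cokernel vanishes by the Nullstellensatz. The ranks are equal, and hence $\M\simeq\M'$.\qed

\end{document}
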